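\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Apx}{\textsc{ApxCPE}}
\newcommand{\Any}{\textsc{AnyCPE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}

\title{Tight Complexity Bounds for Constrained Phi-Equilibria}
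\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constrained Phi-equilibria extend correlated equilibria to games whose players must respect bounds on expected costs. Computing an optimal one is known to be $\NP$-hard, and computing any one to be $\PPAD$-hard, when the error $\epsilon$ allowed on incentives is inverse polynomial. We show that both problems stay hard in two-player games even when $\epsilon$ is inverse-polynomially close to the trivial value $1$. More generally, their complexity is governed by the single number $\kappa=(1-\epsilon)/(\epsilon\rho)$, where $\rho$ is the Slater margin of the costs. On an instance of size $|I|$, an optimal equilibrium can be computed in polynomial time if $\kappa\le1$, and in time $\exp(O((\kappa\log|I|)^2))$ otherwise. Unless 3SAT has strongly subexponential algorithms, neither the threshold $1$ nor the exponent $2$ can be improved. Under an analogous hypothesis for $\PPAD$, the same lower bound holds for finding any equilibrium, as soon as $\kappa$ exceeds an absolute constant.
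\end{abstract}

\section{Introduction}

Correlated equilibria~\cite{Aum74} and the more general Phi-equilibria~\cite{GJ03} owe much of their appeal to the fact that they can be optimized by linear programming. This changes when players face budgets or safety requirements. In such games, which go back to Arrow and Debreu~\cite{AD54}, the deviations open to a player depend on what the others do.

Bernasconi, Castiglioni, Marchesi, Trov\`o, and Gatti~\cite{BCMTG23} introduced \emph{constrained Phi-equilibria} for this setting. They proved that approximating the best equilibrium within a constant factor $\alpha$ is $\NP$-hard for the incentive error $\epsilon=(\alpha/s)^2$, where $s$ is the number of actions. They also gave an approximation scheme and asked for the complexity of finding just one equilibrium. Bernasconi, Castiglioni, Celli, and Farina~\cite{BCCF25} later proved that this problem is $\PPAD$-hard, again for inverse-polynomial $\epsilon$.

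These results leave open whether a coarse approximation is easy. They also leave open the role of the \emph{Slater margin} $\rho$, the slack with which a player can always satisfy their constraints. This paper addresses both questions.

\subsection{Original Contributions}

All our bounds are expressed in terms of
\[
\kappa:=\frac{1-\epsilon}{\epsilon\rho}.
\]
They are summarized in Table~\ref{tab}. The lower bounds hold with two players, and they cover both correlated and coarse correlated equilibria.

We first raise the error in the hardness theorem of~\cite{BCMTG23} from $(\alpha/s)^2$ to $1-1/\poly(s)$, while also allowing $\alpha=1/\poly(s)$ (Theorem~\ref{thm:np}). We then determine the whole trade-off for optimal equilibria. The problem is polynomial when $\kappa\le1$, that is, when $\epsilon\ge1/(1+\rho)$, and it can be solved in time $\exp(O((\kappa\log|I|)^2))$ otherwise (Theorem~\ref{thm:alg}). Under a hypothesis on 3SAT, this running time is essentially optimal whenever $\kappa$ is bounded away from $1$ (Theorem~\ref{thm:opt-tight}). In particular, $1/(1+\rho)$ is the exact threshold of tractability for every fixed $\rho\in(0,1]$.

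Next, we drop the objective. Finding any equilibrium is $\PPAD$-hard whenever $\kappa$ is polynomially large, for instance with $\epsilon=1-1/s$ and $\rho=1/s^2$ (Corollary~\ref{cor:ppad}). Under a hypothesis on $\PPAD$, it essentially requires the full running time of our algorithm once $\kappa$ exceeds an absolute constant $\kappa_0$ (Theorem~\ref{thm:any-tight}). The main tool is a constraint that makes one player track the other \emph{slowly}. It keeps a player's utility near $0$ at every safe strategy, while a deviation earns $1$ unless the strategy encodes a solution of a hard problem. We do not settle this problem for $1<\kappa<\kappa_0$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Optimal equilibrium & Any equilibrium\\
\midrule
$\kappa\le1$ & polynomial & polynomial\\
constant $\kappa\in(1,\kappa_0)$ & $\exp((\log|I|)^{2-o(1)})$ & at most quasi-polynomial\\
$\kappa\ge\kappa_0$ & $\exp((\kappa\log|I|)^{2-o(1)})$ & $\exp((\kappa\log|I|)^{2-o(1)})$\\
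$\kappa\ge s^{\Omega(1)}$ & $\NP$-hard & $\PPAD$-hard\\
\bottomrule
\end{tabular}
\caption{Summary of the results. The lower bounds in the two middle rows assume Hypothesis~\ref{h1} (left) and Hypothesis~\ref{h2} (right), and hold in the sense of Section~\ref{sec:hyp}.}
\label{tab}
\end{table}

\subsection{Related Works}

\paragraph{Constrained equilibria}
The scheme of~\cite{BCMTG23} enumerates $(m+1)^{O(\log s/(\epsilon\rho)^2)}$ Lagrange multipliers per player, where $m$ is the number of constraints. Our algorithm is a small refinement of it. Corollary~4.3 of that paper claims quasi-polynomial time for constant $\epsilon$. This should be read with $\rho$ constant as well: by Theorem~\ref{thm:np}, the claim for inverse-polynomial $\rho$ would put $\NP$ in quasi-polynomial time. The quantity $\rho/(1+\rho)$ also appears as a competitive ratio in online learning with constraints~\cite{CCMRG22}.

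The closest work is~\cite{BCCF25}. Besides $\PPAD$-hardness for inverse-polynomial $\epsilon$, it proves a conditional quasi-polynomial lower bound for a small constant $\epsilon$. Its reduction uses constraints that copy marginals exactly, and so have no Slater margin, together with an inverse-polynomial tolerance on costs. We borrow two ideas from it: copying marginals through constraints, and cancelling the correlated term with a zero-sum form.

\paragraph{Fine-grained hardness of equilibria}
Quasi-polynomial lower bounds are known for free games~\cite{AIM14} and for Nash equilibria~\cite{BPR16,Rub16}. From this line of work we use the partition of variables into rows and columns, and subset tests in the style of Alth\"ofer~\cite{Alt94}. Golowich~\cite{Gol26} proved that the $1/\epsilon^2$ in the exponent of the algorithm of~\cite{LMM03} is optimal, by combining asymmetric blocks with a Hadamard-type code. Lemma~\ref{lem:enc} is a three-family variant of that encoding. Using his theorem as a black box in our Theorem~\ref{thm:nash} would give an exponent linear in $\kappa$, rather than quadratic. Deng, Li, Wang, and Zhang~\cite{DLWZ26} amplify the quasi-polynomial hardness of Nash equilibria to every constant $\epsilon<1$, with a number of players that grows as $\epsilon\to1$. Our amplification uses constraints instead of additional players.

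\section{Preliminaries}

We adopt the model of~\cite{BCMTG23}.

\subsection{Cost-constrained Normal-form Games}

There is a fixed number $n$ of players. Player $i$ has a set $\A_i$ of $s\ge2$ actions, a utility $u_i:\A\to[0,1]$, and a cost vector $c_i:\A\to[-1,1]^m$, where $\A=\prod_i\A_i$. For a correlated strategy $z\in\Delta_\A$, we write $u_i(z)$ and $c_i(z)$ for the expectations. The strategy $z$ is \emph{safe} if $c_i(z)\preceq0$ for all $i$.

\subsection{Constrained Phi-equilibria}

A \emph{deviation} of player $i$ is a row-stochastic matrix $\phi$, where $\phi[b,a]$ is the probability of playing $a$ when $b$ is recommended. It turns $z$ into
\[
(\phi\diamond z)[a,a_{-i}]=\sum_{b\in\A_i}\phi[b,a]\,z[b,a_{-i}].
\]
Each player has a polytope $\Phi_i$ of deviations, given by linear inequalities. A deviation $\phi\in\Phi_i$ is \emph{safe at $z$} if $c_i(\phi\diamond z)\preceq0$.

\begin{definition}
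A \emph{constrained $\epsilon$-Phi-equilibrium}, or \emph{$\epsilon$-equilibrium} for short, is a safe $z$ such that $u_i(\phi\diamond z)\le u_i(z)+\epsilon$ for every $i$ and every $\phi\in\Phi_i$ that is safe at $z$. It is \emph{exact} if $\epsilon=0$.
\end{definition}

A deviation is \emph{constant} if it ignores the recommendation. Allowing only constant deviations gives coarse correlated equilibria, and allowing all deviations gives correlated equilibria. \emph{All our lower bounds hold for every choice of the sets $\Phi_i$ that contains the constant deviations.}

\subsection{Computing Constrained Phi-equilibria}

An instance $I$ consists of a game, the sets $\Phi_i$, and rationals $\epsilon\in(0,1)$ and $\rho\in(0,1]$. Its bit size is $|I|$. We make the following assumption throughout.

\begin{assumption}[Slater margin]\label{as}
For every $z\in\Delta_\A$ and every $i$, some $\phi^\circ\in\Phi_i$ satisfies $c_i(\phi^\circ\diamond z)\preceq-\rho\one$.
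\end{assumption}

This is Assumption~2 of~\cite{BCMTG23}, in the form used in its proofs. It guarantees that an exact equilibrium exists~\cite[Theorem~2.1]{BCMTG23}.

\begin{definition}
$\Any(\epsilon)$ asks for an $\epsilon$-equilibrium. Given also a linear function $\ell$, $\Apx(\alpha,\epsilon)$ asks for an $\epsilon$-equilibrium $z$ such that $\ell(z)\ge\alpha\,\ell(z')$ for every exact equilibrium $z'$.
\end{definition}

\subsection{Complexity Hypotheses}\label{sec:hyp}

Our $\NP$- and $\PPAD$-hardness results are unconditional. The running-time lower bounds use the following hypotheses.\footnote{Hypothesis~\ref{h1} is weaker than the exponential-time hypothesis. It is compatible with the polylogarithmic savings in the exponent claimed in recent preprints, as reported in~\cite{DLWZ26}.}

\begin{hypothesis}\label{h1}
For no $\xi>0$ can 3SAT with $N$ clauses be solved in time $2^{O(N^{1-\xi})}$.
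\end{hypothesis}

\begin{hypothesis}\label{h2}
There are constants $\epsilon_0,\delta_0\in(0,1)$ such that, for no $\xi>0$, the following problem can be solved in time $2^{O(N^{1-\xi})}$. Given a polymatrix game with $N$ players, two actions each, maximum degree $3$, and edge payoffs in $[0,1]$, find a mixed profile in which at most $\delta_0N$ players have regret above $\epsilon_0$.
\end{hypothesis}

Hypothesis~\ref{h2} is a weakening of~\cite[Conjecture~2.1]{Gol26}. It follows from the exponential-time hypothesis for $\PPAD$ together with the PCP-for-$\PPAD$ conjecture~\cite{BPR16}. A proof of the latter has been announced~\cite{OAI26}.

We want lower bounds that hold for each choice of the parameters. A \emph{regime} is a sequence $(\epsilon_N,\rho_N)$, computable in time $\poly(N)$, such that $\kappa_N\le\sqrt N$ for large $N$. It prescribes the parameters that a reduction must use on inputs of size $N$. Constant sequences are regimes. At the other extreme, $\kappa_N=\sqrt N$ will produce instances of size $\poly(N)$.

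We call a problem \emph{fully hard} in a regime if, for every $\xi\in(0,1)$, no algorithm solves it in time
\begin{equation}\label{eq:time}
\exp\big(O((\kappa\log|I|)^{2-\xi})\big)
\end{equation}
on the two-player instances whose parameters $(\epsilon,\rho)$ occur in that regime. To prove this, it suffices to give a reduction from the problem in either hypothesis that runs in time $2^{N^{1/2+o(1)}}$ and satisfies
\begin{equation}\label{eq:size}
\kappa_N\log|I|\le N^{1/2+o(1)}.
\end{equation}
Indeed, an algorithm with running time~\eqref{eq:time} would then solve that problem in time $2^{N^{1-\xi/2+o(1)}}$.

\section{Challenges of Optimal Equilibria}\label{sec:opt}

In this section, we prove the following two results. In both, $\ell$ can be taken to be the social welfare $u_1+u_2$.

\begin{theorem}[Hardness]\label{thm:np}
Let $c>0$ be a constant. The following hold for two-player games.
\begin{enumerate}
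\item[(a)] $\Apx(s^{-c},1-s^{-c})$ is $\NP$-hard, with $\rho\ge1/\poly(s)$.
\item[(b)] $\Apx(1,\epsilon)$ is $\NP$-hard for all functions $\epsilon(s),\rho(s)$, computable in time $\poly(s)$, such that $\kappa\ge s^c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tight lower bound]\label{thm:opt-tight}
Under Hypothesis~\ref{h1}, $\Apx(1,\epsilon)$ is fully hard in every regime with $\inf_N\kappa_N>1$.
\end{theorem}

\subsection{General Reduction}

A \emph{test system} is an array $T:\mathcal W\times\mathcal P\times\mathcal Q\to[-1,1]$, extended multilinearly to distributions. The elements of $\mathcal W$ are \emph{tests} and those of $\mathcal P$ are \emph{proofs}. Let
\[
\val(T):=\max_{y\in\Delta_{\mathcal P},\ \eta\in\Delta_{\mathcal Q}}\ \min_{a\in\mathcal W}\ T(a,y,\eta).
\]
A reduction from 3SAT to test systems has \emph{gap} $g$ if it maps satisfiable formulas to $\val(T)\ge g$ and the others to $\val(T)\le-g$. In the game below, $\eta$ plays the role of the Lagrange multipliers of player~1.

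\begin{lemma}\label{lem:opt}
Given $T$, numbers $0<\lambda\le g\le1$ and $\rho\in(0,1]$, and any $s\ge|\mathcal W|+|\mathcal P|+2$, one can build in polynomial time a two-player game with $s$ actions, $m=|\mathcal Q|$, and margin $\rho$, with the following properties. Let $\bar u=\rho/(\rho+\lambda)$.
\begin{enumerate}
\item[(i)] If $\val(T)\ge g$, some exact equilibrium has welfare $1+\bar u$.
\item[(ii)] If $\val(T)\le-g$, $\lambda=g$, and $\kappa g>1$, every $\epsilon$-equilibrium has welfare below $1+\bar u$.
\item[(iii)] If $\val(T)\le-g$, $\lambda=\alpha g/2$, and $\rho=\alpha^2(1-\epsilon)g/16$ for some $\alpha\in(0,1]$, every $\epsilon$-equilibrium has welfare below $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Player~1 plays a test, \textsf{accept}, or \textsf{idle}, with utility $1$, $\bar u$, and $0$, respectively. Player~2 plays a proof or \textsf{quit}. Player~2 gets $1$ when a proof meets \textsf{accept}, and $0$ otherwise. For $j\in\mathcal Q$, $a\in\mathcal W$, and $b\in\mathcal P$, the costs of player~1 are
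\[
c_{1,j}(a,b)=T(a,b,j),\quad c_{1,j}(a,\textsf{quit})=\lambda,\quad c_{1,j}(\textsf{accept},\cdot)=0,\quad c_{1,j}(\textsf{idle},\cdot)=-\rho.
\]
Every cost of player~2 equals $1$ when a proof meets a test, $-\rho$ when player~2 quits, and $0$ otherwise. The actions \textsf{idle} and \textsf{quit} give Assumption~\ref{as}, and we duplicate them to reach $s$ actions.

(i) Let $(y,\eta)$ attain $\val(T)$, and let $z=\textsf{accept}\otimes y$. This strategy is safe, has welfare $1+\bar u$, and gives player~2 the largest possible utility. Any deviation of player~1 results in a product $x\otimes y$. Let $x_t$ and $x_0$ be the probabilities that $x$ gives to tests and to \textsf{idle}. If the deviation is safe, averaging the constraints with weights $\eta$ gives $\lambda x_t\le gx_t\le\rho x_0$. Hence $x_t\le\bar u(x_t+x_0)$, and the deviation earns at most $\bar u$.

Now let $\val(T)\le-g$. By the minimax theorem, for every $y\in\Delta_{\mathcal P}$ there is $x(y)\in\Delta_{\mathcal W}$ such that $T(x(y),y,j)\le-g$ for all $j$. Let $z$ be an $\epsilon$-equilibrium, and let $\pi$ be the probability that player~2 plays a proof. If $\pi>0$, let $y$ be the conditional distribution of that proof. The constant deviation to $x(y)$ earns $1$, and its costs are at most $-\pi g+(1-\pi)\lambda$.

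(ii) Welfare $1+\bar u$ is possible only if $z$ is supported on pairs $(\textsf{accept},b)$ with $b\in\mathcal P$. Then $\pi=1$, the deviation is safe, and it gains $1-\bar u=g/(\rho+g)$. This exceeds $\epsilon$ exactly when $\kappa g>1$.

(iii) The constraints of player~2 give $\Pr[\text{test and proof}]\le\rho$. Any constraint of player~1 then gives $\lambda\Pr[\text{test and \textsf{quit}}]\le2\rho$. Therefore
\[
u_1(z)\le\bar u+\rho+2\rho/\lambda\le4\rho/\lambda=\alpha(1-\epsilon)/2.
\]
If $\pi\ge\alpha/2$, the deviation is safe and gains more than $\epsilon$. Thus $u_2(z)\le\pi<\alpha/2$, and the welfare is below $\alpha$.
\end{proof}

\subsection{Instantiating the General Reduction}

We need two families of test systems, both built in Appendix~\ref{app:opt}. The first trades gap for size. The second has a gap close to $1$.

\begin{lemma}\label{lem:small}
There is a constant $c_0\in(0,1]$ such that, for every power of four $d\le N$, 3SAT with $N$ clauses reduces to test systems with gap $c_0/\sqrt d$. The time and the output size are $2^{O(\sqrt{N/d})\poly\log N}$. Moreover, there is a polynomial-time reduction with gap $1/\poly(N)$.
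\end{lemma}

\begin{lemma}\label{lem:large}
For every constant $g<1$, 3SAT with $N$ clauses reduces to test systems with gap $g$, in time and output size $2^{N^{1/2+o(1)}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take the polynomial-time reduction of Lemma~\ref{lem:small}, with gap $g$. For (a), we may increase $c$ to an integer. Choose $s\ge1/g$ and apply parts (i) and (iii) of Lemma~\ref{lem:opt} with $\alpha=1-\epsilon=s^{-c}$. A solution has welfare at least $\alpha$ if and only if the formula is satisfiable. For (b), choose $s=\poly(N)$ with $s^cg>1$ and apply parts (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt-tight}]
If $\kappa_N\ge2/c_0$, use Lemma~\ref{lem:small} with the largest power of four $d$ such that $\sqrt d\le c_0\kappa_N/2$. Otherwise, use Lemma~\ref{lem:large} with a constant $g>1/\inf_N\kappa_N$. In both cases the gap satisfies $\kappa_Ng>1$, so parts (i) and (ii) of Lemma~\ref{lem:opt} apply, and~\eqref{eq:size} holds.
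\end{proof}

\section{Computing Optimal Constrained $\epsilon$-Phi-equilibria}

We now match Theorem~\ref{thm:opt-tight}. As in~\cite{BCMTG23}, we enumerate sparse Lagrange multipliers. The added observation is that a player with utility at least $1-\epsilon$ needs no multiplier, while every other player has a short one.

\begin{theorem}\label{thm:alg}
$\Apx(1,\epsilon)$ can be solved in time $\poly(|I|)$ if $\kappa\le1$, and in time $(m+1)^{O(n\kappa^2\log s)}\poly(|I|)$ if $\kappa>1$.
\end{theorem}

\begin{proof}
If $\kappa\le1$, let $\mathcal D=\{0\}$. Otherwise, fix an integer $t>4\kappa^2\ln s$ with $t=O(\kappa^2\log s)$. Let $\mathcal D$ be the set of all averages of $t$ vectors from $\{0,\epsilon\kappa\mathbf e_1,\dots,\epsilon\kappa\mathbf e_m\}$, so that $|\mathcal D|\le(m+1)^t$. For each $(\hat\eta_1,\dots,\hat\eta_n)\in\mathcal D^n$, maximize $\ell$ over the safe $z$ such that
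\begin{equation}\label{eq:lp}
u_i(\phi\diamond z)-\hat\eta_i^\top c_i(\phi\diamond z)\le u_i(z)+\epsilon\qquad\text{for all $i$ and }\phi\in\Phi_i,
\end{equation}
and return the best solution found. Each of these linear programs can be solved by the ellipsoid method, since separation is a linear program over $\Phi_i$. As $\hat\eta_i\succeq0$, every feasible $z$ is an $\epsilon$-equilibrium.

It remains to show that every exact equilibrium $z$ is feasible for some tuple. Fix $i$. By linear programming duality, there is $\eta\succeq0$ such that
\[
u_i(\phi\diamond z)-\eta^\top c_i(\phi\diamond z)\le u_i(z)\qquad\text{for all }\phi\in\Phi_i.
\]
Taking $\phi=\phi^\circ$ gives $\rho\|\eta\|_1\le u_i(z)$. If $u_i(z)\ge1-\epsilon$, then $\hat\eta_i=0$ satisfies~\eqref{eq:lp}. So assume $u_i(z)<1-\epsilon$, which gives $\|\eta\|_1\le\epsilon\kappa$. If $\kappa\le1$, then $\hat\eta_i=0$ works again, because $\eta^\top c_i(\phi\diamond z)\le\epsilon$.

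If $\kappa>1$, let $\hat\eta_i$ be the average of $t$ independent samples. Each sample equals $\epsilon\kappa\mathbf e_j$ with probability $\eta_j/(\epsilon\kappa)$, and $0$ with the remaining probability. Let $z_b$ be the probability that $b$ is recommended to player $i$, and put $w_{b,a}=\sum_{a_{-i}}z[b,a_{-i}]\,c_i(a,a_{-i})\in[-z_b,z_b]^m$. By Hoeffding's inequality,
\[
\Pr\big[(\eta-\hat\eta_i)^\top w_{b,a}>\epsilon z_b\big]\le e^{-t/(2\kappa^2)}<s^{-2}.
\]
Hence some $\hat\eta_i\in\mathcal D$ avoids all $s^2$ of these events. For that choice and every $\phi$,
\[
(\eta-\hat\eta_i)^\top c_i(\phi\diamond z)=\sum_{b,a}\phi[b,a]\,(\eta-\hat\eta_i)^\top w_{b,a}\le\epsilon,
\]
which gives~\eqref{eq:lp}.
\end{proof}

Together with Theorem~\ref{thm:opt-tight}, this locates the threshold exactly.

\begin{corollary}
Assume Hypothesis~\ref{h1}, and fix $n\ge2$ and rationals $\epsilon\in(0,1)$ and $\rho\in(0,1]$. Then $\Apx(1,\epsilon)$ can be solved in polynomial time if and only if $\epsilon\ge1/(1+\rho)$.
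\end{corollary}

For $n>2$, the lower bound follows by adding players whose actions are irrelevant, whose utility is $0$, and whose costs are $-1$.

\section{Challenges of Finding One Equilibrium}\label{sec:any}

Without an objective, the players can no longer be given a way to quit, since quitting would be an easy equilibrium. Our results are the following.

\begin{theorem}\label{thm:nash}
Let $\gamma\in(0,1]$ and $\kappa\ge224/\gamma^2$. Finding a $4\gamma$-Nash equilibrium of an $N\times N$ bimatrix game with payoffs in $[0,1]$ reduces in polynomial time to $\Any(\epsilon)$ with two players, $s=4N^4$, $m=2N^2+1$, and margin $\rho$.
\end{theorem}

Finding an $N^{-c}$-Nash equilibrium is $\PPAD$-hard for every constant $c>0$~\cite{CDT09}. Taking $\gamma=1/(4\lceil N^c\rceil)$, we have $224/\gamma^2\le s^c$ for large $N$, and we obtain:

\begin{corollary}\label{cor:ppad}
Let $c>0$, and let $\epsilon(s),\rho(s)$ be computable in time $\poly(s)$ with $\kappa\ge s^c$. Then $\Any(\epsilon)$ is $\PPAD$-hard for two players. In particular, this holds for $\epsilon=1-1/s$ and $\rho=1/s^2$, and also for $\epsilon=1/(2s)$ and $\rho=1$.
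\end{corollary}

\begin{theorem}[Tight lower bound]\label{thm:any-tight}
Under Hypothesis~\ref{h2}, there is a constant $\kappa_0$ such that $\Any(\epsilon)$ is fully hard in every regime with $\kappa_N\ge\kappa_0$.
\end{theorem}

All three results remain true if the output may violate each cost constraint by $\epsilon\rho$. They therefore also apply to the relaxed problem of~\cite{BCCF25}.

\subsection{General Reduction}

Player~1 proposes a point $x$ of a polytope. Player~2 picks a point $y$ and may claim that a score $M(x,y)$ is large.

\begin{definition}
A \emph{checking system} with \emph{range} $K\ge1$ and \emph{slack} $\sigma>0$ consists of a finite set of points $\mathcal X$ with convex hull $X$, a function $M:X\times X\to\mathbb R$ that is affine in each argument, and two finite families $\Lc_1,\Lc_2$ of jointly affine functions on $X\times X$, such that:
\begin{enumerate}
\item[(C1)] $|M|\le K$, and $|L|\le K$ for all $L\in\Lc_1\cup\Lc_2$;
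\item[(C2)] for every $x\in X$, we have $M(x,x)=0$ and $L(x,x)\le0$ for all $L\in\Lc_2$;
\item[(C3)] for every $y\in X$, there is $x\in X$ with $M(x,y)\le\sigma$ and $L(x,y)\le0$ for all $L\in\Lc_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:check}
Let $\gamma\in(0,1]$ and $\nu=14K\epsilon\rho$, and suppose that $\sigma+2\nu\le\gamma(1-\epsilon)/2$. A checking system yields a two-player game with $s=4|\mathcal X|$, $m=1+\max_i|\Lc_i|$, and margin $\rho$. From any $\epsilon$-equilibrium of this game, even one that violates the cost constraints by $\epsilon\rho$, one can compute $x,y\in X$ such that:
\begin{enumerate}
\item[(a)] $L(x,y)\le\nu$ for all $L\in\Lc_1\cup\Lc_2$;
\item[(b)] $M(x,y')<\gamma$ for every $y'\in X$ that satisfies $L(x,y')\le0$ for all $L\in\Lc_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An action of player $i$ is a triple $(\mathsf x_i,f_i,b_i)\in\mathcal X\times\{0,1\}^2$. The bit $f_i$ buys slack at the price of all utility. The bit $b_2$ is the claim of player~2, and $b_1$ is unused. With $\omega=\min\{1,2\epsilon\}$, the utilities are
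\[
u_1=1-f_1,\qquad u_2=(1-f_2)(1-\omega+\omega b_2).
\]
The \emph{base costs}, evaluated at $(\mathsf x_1,\mathsf x_2)$, are
\[
\text{player 1: }\ \frac{M-\sigma}{2K}\ \text{ and }\ \frac{L}{2K}\ \ (L\in\Lc_1),\qquad
\text{player 2: }\ \frac{\gamma b_2-M}{2K}\ \text{ and }\ \frac{L}{2K}\ \ (L\in\Lc_2).
\]
They lie in $[-1,1]$, and we repeat some of them so that each player has $m$. A base cost $\bar c$ of player $i$ gives the actual cost $\bar c$ if $f_i=0$, and $(1-\rho)\bar c-\rho$ if $f_i=1$.

Fix any $z$, and let $x=\E_z[\mathsf x_1]$ and $y=\E_z[\mathsf x_2]$. A constant deviation can have any mean in $X$, and it is independent of the opponent's action. So the expectations of $M$ and of each $L$ after the deviation are their values at the means. By (C3), player~1 has a constant deviation whose expected base costs are nonpositive. By (C2), so does player~2, with $b_2=0$. Setting $f_i=1$ in these deviations proves Assumption~\ref{as}. Setting $f_i=0$ gives safe deviations that earn $1$ and $1-\omega$, respectively.

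Now let $z$ be an $\epsilon$-equilibrium. These safe deviations show that $\E[f_1]\le\epsilon$ and $\E[f_2]\le\omega+\epsilon\le3\epsilon$. An actual cost of player $i$ is at least $\bar c-2\rho f_i$. Hence every base cost has expectation at most $\epsilon\rho+6\epsilon\rho=\nu/(2K)$. Since each $L$ is jointly affine, (a) follows.

Adding the two base costs that involve $M$ cancels $\E_z[M]$ and gives $\gamma\E[b_2]\le\sigma+2\nu$. Thus $\E[b_2]\le(1-\epsilon)/2$. If some $y'$ violated (b), the constant deviation with mean $y'$, $b_2=1$, and $f_2=0$ would be safe and would earn $1$. Its gain would be at least $\omega(1-\E[b_2])\ge\omega(1+\epsilon)/2>\epsilon$, a contradiction.
\end{proof}

\subsection{Instantiating the General Reduction}

We need a checking system whose slack is much smaller than $\gamma$. We give each point a fast part $p$ and a slow part $\bar p$. Player~2 must copy the slow part, while player~1 must move it a step $\theta$ toward the fast part. Since the step is short, player~1 can almost copy any $y$ and keep $M\le\theta$. Yet the two requirements together force $\bar p\approx p$, whatever the value of $\theta$.

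\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Let $(B_1,B_2)$ be the game, and let $\Pi$ be the product of its two simplices. For $v,p\in\Pi$, put
\[
\beta(v,p)=\tfrac12\big(v_1^\top B_1p_2+p_1^\top B_2v_2\big)\in[0,1].
\]
Then $\max_v\beta(v,p)-\beta(p,p)$ is half the sum of the two regrets at $p$.

Let $\mathcal X$ be the vertex set of $X=\Pi\times\Pi$, and write $x=(p_x,\bar p_x)$. Put $\theta=\gamma(1-\epsilon)/4$ and
\[
M(x,y)=\beta(p_y,\bar p_x)-\beta(p_x,\bar p_y).
\]
For every vertex $v$ of $\Pi$, include the functions
\[
\pm\beta\big(v,\ \bar p_x-(1-\theta)\bar p_y-\theta p_x\big)\ \text{ in }\Lc_1,\qquad
\pm\beta\big(v,\ \bar p_y-\bar p_x\big)\ \text{ in }\Lc_2,
\]
where $\beta$ is extended bilinearly. Conditions (C1), with $K=1$, and (C2) are immediate. For (C3), take $p_x=p_y$ and $\bar p_x=(1-\theta)\bar p_y+\theta p_y$. Every function in $\Lc_1$ then vanishes, and $M(x,y)=\theta\beta(p_y,p_y-\bar p_y)\le\theta$. So the slack is $\sigma=\theta$.

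The bound on $\kappa$ gives $\nu=14\epsilon\rho\le\gamma\theta/4$. Hence $\sigma+2\nu\le2\theta$, and Lemma~\ref{lem:check} applies. Let $x,y$ be the points it provides. From (a) and the identity
\[
\theta(\bar p_x-p_x)=\big[\bar p_x-(1-\theta)\bar p_y-\theta p_x\big]+(1-\theta)(\bar p_y-\bar p_x),
\]
we get $|\beta(v,\bar p_x-p_x)|\le2\nu/\theta\le\gamma/2$ for all $v\in\Pi$. Applying (b) to $y'=(v,\bar p_x)$ gives $\beta(v,\bar p_x)-\beta(p_x,\bar p_x)<\gamma$. Therefore $\beta(v,p_x)-\beta(p_x,p_x)<2\gamma$ for all $v\in\Pi$, and $p_x$ is a $4\gamma$-Nash equilibrium.
\end{proof}

This reduction loses a square, because $\theta$ has to be as small as the accuracy $\gamma$. To prove Theorem~\ref{thm:any-tight}, we build in Appendix~\ref{app:any} a checking system for a problem that is hard at constant $\gamma$. Its slack is still $O(\theta)$, although its range $K$ is of order $\kappa$.

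\section{Discussion and Open Problems}

For optimal equilibria, the threshold is exact and the upper and lower bounds on the running time agree up to an arbitrarily small power in the exponent. For a single equilibrium, the same running time is tight outside a bounded window of values of $\kappa$. For small $\rho$, this places the threshold of tractability at $\epsilon=1-\Theta(\rho)$, but it does not determine the constant.

\begin{definition}[Open Problem]
Determine for which constants $\rho\in(0,1]$ and $\kappa\in(1,\kappa_0)$ the problem $\Any(\epsilon)$ can be solved in polynomial time.
\end{definition}

Our lower bounds are stated in terms of $|I|$. It would also be useful to know whether the exponent $\kappa^2\log m\log s$ remains tight when $m$ and $s$ are far apart.

\appendix

\section{Encoding a Cube with Few Points}

Throughout the appendices, inner products and $\ell_1$-norms on $\mathbb R^D$ are \emph{normalized}:
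\[
\ip{v}{w}=\frac1D\sum_iv_iw_i,\qquad\|v\|_1=\frac1D\sum_i|v_i|.
\]
The operations $(\cdot)_+$, $|\cdot|$, and $\min$, as well as inequalities between vectors, are coordinatewise. A square matrix is \emph{$\Delta$-sparse} if each row and each column has at most $\Delta$ nonzero entries, with absolute values summing to at most $1$. Such a matrix increases neither $\|\cdot\|_1$ nor $\|\cdot\|_\infty$.

The next lemma encloses the cube in three polytopes with few vertices and small mutual inner products. The use of Hadamard vectors on large blocks against sparse vectors on small blocks is due to Golowich~\cite{Gol26}.

\begin{lemma}\label{lem:enc}
Fix $\Delta$ and let $h=2(\Delta+1)^2$. Let $d\ge1$ be a power of four, let $D=k^2d$, and let $A$ be a $\Delta$-sparse $D\times D$ matrix. In time $(2d)^{O(k)}\poly(D)$, one can list sets $\U,\V\subset\mathbb R^D$ and $\R\subset\mathbb R^D_+$ such that:
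\begin{enumerate}
\item[(a)] $\conv\U$ and $\conv\V$ contain $[-1,1]^D$;
\item[(b)] $\conv\R$ contains $[0,1]^D$, and it contains $r'$ whenever $0\le r'\le r\in\conv\R$;
\item[(c)] for all $u\in\U$, $u'\in\V$, $w\in\U\cup\V$, and $r\in\R$,
\[
\|w\|_1=\sqrt d,\quad\|r\|_1\le h,\quad|\ip{u}{u'}|\le\sqrt d,\quad|\ip{w}{r}|\le h\sqrt d,\quad|\ip{w}{Ar}|\le h\sqrt d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Arrange the coordinates in a $k\times k$ grid of cells, with $d$ coordinates per cell. A \emph{line} is a row or a column of the grid.

Let $H_4$ be a $4\times4$ Hadamard matrix with first row $\one$, and let $H_4'=\one\one^\top-2I$, which is also a Hadamard matrix. The dot product of a row of $H_4$ with a row of $H_4'$ is $\pm2$. Taking tensor powers gives $d\times d$ Hadamard matrices $H$ and $H'$ such that the dot product of a row of one with a row of the other is $\pm\sqrt d$.

A vector of $\U$ is supported on one column of the grid. In each cell of that column, it equals $\pm k\sqrt d$ times some row of $H$. The set $\V$ is defined in the same way, using rows of the grid and $H'$. Both sets have at most $k(2d)^k$ elements.

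Any vector in $[-1,1]^d$ can be written as $\sum_j\alpha_jH_j$ with $\sum_j\alpha_j^2\le1$, and hence with $\sum_j|\alpha_j|\le\sqrt d$. It is therefore a convex combination of the vectors $\pm\sqrt d\,H_j$. Doing this independently in the cells of a column, and averaging over the $k$ columns, proves (a) for $\U$. The same argument applies to $\V$. The equality $\|w\|_1=\sqrt d$ is immediate. The supports of $u$ and $u'$ share exactly one cell, which gives $|\ip{u}{u'}|=\sqrt d$.

Say that coordinate $i$ \emph{touches} a line if the line contains $i$ or some $i'$ with $A_{i'i}\ne0$. Each coordinate touches at most $2(\Delta+1)$ lines, and each line is touched by at most $(\Delta+1)kd$ coordinates. We can thus color the coordinates greedily with $hkd$ colors so that no line is touched twice by the same color. Each color class has at most one coordinate per column, and so at most $k$ elements.

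Let $\R$ consist of the vectors $hkd\cdot\one_S$, where $S$ is a subset of a color class. Then $|\R|\le hkd\,2^k$ and $\|r\|_1\le h$. The set $\conv\R$ is the convex hull of $hkd$ boxes of side $hkd$, one on each color class, which gives (b). Finally, at most one coordinate in the support of $r$ touches the line that supports $w$. Hence $|\ip{w}{r}|$ and $|\ip{w}{Ar}|$ are at most $k\sqrt d\cdot hkd/D=h\sqrt d$.
\end{proof}

We will use two consequences repeatedly. By (a), if $|\ip{w}{v}|\le\zeta$ for all $w\in\U$, or for all $w\in\V$, then $\|v\|_1\le\zeta$. Moreover, $\|r\|_1=\ip{\one}{r}$ is a linear function on $\conv\R$.

\section{Proofs Omitted from Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We use Dinur's PCP theorem~\cite{Din07} followed by the linear-size reductions of~\cite{PY91}. They give constants $\Delta\ge2$ and $\gamma_0>0$ and a polynomial-time reduction with the following property. A formula with $N$ clauses is mapped to a number $t_0$ and a graph of maximum degree $\Delta$ with at most $D_0$ vertices and edges, where $N\le D_0\le N\poly\log N$. The maximum cut is at least $t_0$ if the formula is satisfiable, and at most $t_0-\gamma_0D_0$ otherwise.

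\emph{Construction.}
Let $d\le D_0$ be a power of four, $k=\lceil\sqrt{D_0/d}\rceil$, and $D=k^2d\le4D_0$. Let $A$ be the signed edge--vertex incidence matrix, divided by $\Delta$ and padded with zeros to size $D\times D$. It is $\Delta$-sparse. By convexity,
\[
\mathrm{OPT}:=\max_{v\in[0,1]^D}\|Av\|_1
\]
equals the maximum cut divided by $\Delta D$. With $t=t_0/(\Delta D)\in[0,1]$ and $\zeta=\gamma_0/(24\Delta)$, we have $\mathrm{OPT}\ge t$ in the satisfiable case and $\mathrm{OPT}\le t-6\zeta$ otherwise.

Apply Lemma~\ref{lem:enc}, and let $\mathcal P=\R\times\R$ and $\mathcal Q=\U$. On $(p,r)\in\mathcal P$ and $q\in\mathcal Q$, consider the tests
\[
\ip{q}{Ap}-t,\qquad
\pm\ip{u}{p+r-\one}\ \ (u\in\U),\qquad
\|w\|_1\pm\ip{q}{w}\ \text{ and }\ \|w\|_1-\ip{q}{Aw}\ \ (w\in\R).
\]
Under independent distributions on $\mathcal P$ and $\mathcal Q$, the expectation of each test is its value at the means. So we may regard $p,r$ as arbitrary points of $\conv\R$, and $q$ as an arbitrary point of $\conv\U$.

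\emph{Completeness.}
Let $v$ attain $\mathrm{OPT}\ge t$. Take $p=v$, $r=\one-v$, and $q=\operatorname{sign}(Av)$. Every test is then nonnegative.

\emph{Soundness.}
Let $\mathrm{OPT}\le t-6\zeta$, and suppose that every test is at least $-\zeta$. The inequalities indexed by $w\in\R$ extend to $w\in\conv\R$. Write $p=v+p^+$, where $v=\min(p,\one)$ and $p^+=(p-\one)_+\in\conv\R$. Then $\|p^+\|_1\le\|p+r-\one\|_1\le\zeta$, and hence $\ip{q}{Ap^+}\le2\zeta$. Taking $w$ to be the indicator vector of $\{i:q_i>1\}$, and then that of $\{i:q_i<-1\}$, shows that $q$ is within $\ell_1$-distance $2\zeta$ of $[-1,1]^D$. Since $\|Av\|_\infty\le1$, we get $\ip{q}{Av}\le\mathrm{OPT}+2\zeta$. The first test is thus at most $\mathrm{OPT}+4\zeta-t\le-2\zeta$, a contradiction.

To obtain $T$, add $\zeta/2$ to every test and divide by $4h\sqrt d$. By Lemma~\ref{lem:enc}(c), the entries lie in $[-1,1]$. The gap is $\zeta/(8h\sqrt d)$, and the time and size are $(2d)^{O(k)}\poly(D)$, as claimed. Choosing the largest power of four $d\le D_0$ gives $k\le2$, and so a polynomial-time reduction.
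\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Fix a rational $\delta>0$ with $1-10\delta\ge g$. We use the PCP theorem of Moshkovitz and Raz~\cite{MR10}, in the bounded-degree form stated in~\cite{AIM14}. It maps a formula with $N$ clauses, in polynomial time, to a bipartite 2-CSP with $E=N^{1+o(1)}$ constraints. The alphabet size and the maximum degree $\Delta$ are constants depending on $\delta$. The CSP is satisfiable if the formula is. Otherwise, every labeling satisfies at most $\delta^3E$ constraints. We remove isolated variables, so each side has at most $E$ variables.

\emph{Construction.}
Choose a power of two $k$ such that $\mu:=E/k^2$ lies in $[8\Delta/\delta,32\Delta/\delta)$. Hash the left variables into $k$ \emph{rows} and, independently, the right variables into $k$ \emph{columns}, using pairwise independent families of polynomial size. Each constraint falls in one cell. The number of constraints in a cell has mean $\mu$. Its variance is at most $2\Delta\mu$, because constraints with no common variable fall independently. Call a cell \emph{light} if it contains fewer than $\mu/2$ constraints. By Chebyshev's inequality, a cell is light with probability at most $8\Delta/\mu\le\delta$. By enumeration, we find hash functions with at most $\delta k^2$ light cells.

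Call a row or a column \emph{large} if it has more than $E/(\delta k)$ variables. There are at most $\delta k$ large rows and at most $\delta k$ large columns. An element of $\mathcal P$ is a row together with a labeling of its variables, where the labeling is omitted if the row is large. The set $\mathcal Q$ is defined in the same way for columns.

A test is a pair $(S,S')$, where $S$ is a set of at most $\delta k$ rows and $S'$ is a set of at most $\delta k$ columns. It \emph{passes} if the row is neither large nor in $S$, the column is neither large nor in $S'$, their cell is not light, and the two labelings satisfy all the constraints in that cell. Let $T=1$ if the test passes, and $T=-1$ otherwise. The size of $T$ is $2^{O(\sqrt E)}$.

\emph{Completeness.}
Choose the row and the column uniformly, with labels from a satisfying labeling. Every test fails with probability at most $5\delta$, so $\val(T)\ge1-10\delta$.

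\emph{Soundness.}
Given $y$ and $\eta$, let $S$ and $S'$ be the sets of rows and of columns whose probability exceeds $1/(\delta k)$. Each has fewer than $\delta k$ elements, so $(S,S')$ is a test. Label the whole CSP by drawing the labels of each row and each column independently from their conditional distribution, using arbitrary labels where this is undefined. Let $Z$ be the number of cells that are not light and have all their constraints satisfied. We always have $Z\le\delta^3E/(\mu/2)=2\delta^3k^2$. The test passes with probability at most $\E[Z]/(\delta k)^2\le2\delta$. Hence $\val(T)\le-1+4\delta$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:any}}\label{app:any}

\begin{lemma}\label{lem:vi}
There is an absolute constant $C\ge1$ with the following property. Let $D=k^2d$, where $d$ is a power of four. Let $F(v)=Av+F(0)$, where $A$ is $3$-sparse and $F([0,1]^D)\subseteq[-1,1]^D$. Let $\gamma\in(0,1]$ and $\kappa\ge C\sqrt d/\gamma^2$. Then finding $v\in[0,1]^D$ such that
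\begin{equation}\label{eq:vi}
\ip{F(v)}{v'-v}\le2\gamma\qquad\text{for all }v'\in[0,1]^D
\end{equation}
reduces to $\Any(\epsilon)$ with two players and margin $\rho$. The time and the output size are $(2d)^{O(k)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:enc} with $\Delta=3$, so that $h=32$, and put $\theta=\gamma(1-\epsilon)/128$.

\emph{Construction.}
Let $\mathcal X=\U^2\times\R^3$. Write a point of $X$ as $x=(q_x,\tau_x,p_x,e_x,r_x)$, and let
\[
\chi_x=p_x-e_x+r_x-\one.
\]
Here $p$ is the fast part, and $q$ is the slow part, which tracks the value of $F$. The vector $p$ may leave the cube. The vectors $e$ and $r$ are meant to be its excess over $\one$ and its deficit, and $\tau$ penalizes the opponent for reporting them inconsistently. Define $M(x,y)=\Lambda(x,y)-\Lambda(y,x)$, where
\[
\Lambda(x,y)=\ip{q_x}{p_y}-2\ip{\tau_x}{\chi_y}-2\|e_y\|_1.
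\]
The family $\Lc_2$ consists of the functions $\pm\ip{w}{q_y-q_x}$ for $w\in\V\cup\R$. The family $\Lc_1$ consists of
\begin{align}
&\pm\ip{w}{\chi_x} && (w\in\V),\label{t1}\\
&\pm\ip{w}{q_x-(1-\theta)q_y-\theta F(\one-r_x)} && (w\in\V),\label{t2}\\
&\phantom{\pm}\ \ip{w}{q_x-(1-\theta)q_y-\theta\one} && (w\in\R).\label{t3}
\end{align}
Let $K_0=32\sqrt d$. By Lemma~\ref{lem:enc}(c) and the identity $F(\one-r)=F(\one)-Ar$, each function in $\Lc_1\cup\Lc_2$ is at most $4K_0$ in absolute value. Similarly, $|\Lambda|\le11K_0$. So (C1) holds with $K=22K_0$. Condition (C2) is immediate.

\emph{Condition (C3).}
Given $y$, set
\begin{gather*}
p_x=(1-\theta)p_y,\qquad e_x=(p_x-\one)_+,\qquad r_x=(\one-p_x)_+,\\
\tau_x=\operatorname{sign}(\chi_y),\qquad q_x=(1-\theta)q_y+\theta F(\one-r_x).
\end{gather*}
Since $\one-r_x\in[0,1]^D$, we have $F(\one-r_x)\in[-1,1]^D$. Thus $x\in X$, by Lemma~\ref{lem:enc}(a) and (b). We have $\chi_x=0$, so~\eqref{t1} and~\eqref{t2} vanish, and~\eqref{t3} is nonpositive. Moreover, $e_x\le(p_y-\one)_+\le e_y+|\chi_y|$. Therefore
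\[
M(x,y)=\theta\ip{F(\one-r_x)}{p_y}+2\big(\|e_x\|_1-\|e_y\|_1-\|\chi_y\|_1\big)\le\theta\|p_y\|_1\le32\theta.
\]
So (C3) holds with $\sigma=32\theta=\gamma(1-\epsilon)/4$.

\emph{Parameters.}
Let $\nu=14K\epsilon\rho$ and $\zeta=2\nu/\theta=3584K/(\gamma\kappa)$. As $K=704\sqrt d$, a suitable $C$ ensures $\zeta\le\gamma/4$. Then $2\nu=\zeta\theta\le\gamma(1-\epsilon)/4$, and Lemma~\ref{lem:check} applies.

\emph{Decoding.}
Let $x=(q,\tau,p,e,r)$ and $y$ be the points given by Lemma~\ref{lem:check}, and write $\chi=\chi_x$. For every vector $G$,
\[
\theta(q-G)=\big[q-(1-\theta)q_y-\theta G\big]+(1-\theta)(q_y-q).
\]
Using this identity with $G=F(\one-r)$ and with $G=\one$, part (a) of Lemma~\ref{lem:check} gives
\begin{equation}\label{eq:dec}
\|\chi\|_1\le\zeta,\qquad\|q-F(\one-r)\|_1\le\zeta,\qquad\ip{q}{w}\le\|w\|_1+\zeta\quad\text{for all }w\in\conv\R.
\end{equation}
We output $v=\min(p,\one)$. Let $p^+=p-v\in\conv\R$. Since $p^+\le e+|\chi|$, the first and third bounds in~\eqref{eq:dec} give
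\[
\ip{q}{p^+}\le\|e\|_1+2\zeta.
\]
Next, $v-(\one-r)=e+\chi-p^+$. In a coordinate $i$ with $p^+_i=0$, this is at most $e_i+|\chi_i|$ in absolute value. In a coordinate with $p^+_i>0$, it equals $r_i\ge0$, so the same bound holds. Thus $\|v-(\one-r)\|_1\le\|e\|_1+\zeta$, and
\[
\|q-F(v)\|_1\le\|e\|_1+2\zeta.
\]
Finally, fix $v'\in[0,1]^D$ and let $y'=(q,0,v',0,\one-v')\in X$. Every function in $\Lc_2$ vanishes at $(x,y')$, and $\chi_{y'}=0$. Part (b) of Lemma~\ref{lem:check} and the last two displays give
\[
\gamma>M(x,y')=\ip{q}{v'-v}-\ip{q}{p^+}+2\|e\|_1\ge\ip{F(v)}{v'-v}-4\zeta.
\]
Since $4\zeta\le\gamma$, this proves~\eqref{eq:vi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any-tight}]
Fix a positive rational $\gamma\le\epsilon_0\delta_0/48$, and let $\kappa_0=C/\gamma^2$. Take a polymatrix game with $N$ players as in Hypothesis~\ref{h2}. Let $d$ be the largest power of four with $C\sqrt d/\gamma^2\le\kappa_N$. Then $d\le N$ and $\sqrt d=\Theta(\kappa_N)$. Put $k=\lceil\sqrt{N/d}\rceil$ and $D=k^2d\le4N$.

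Let $v_i$ be the probability that player $i$ plays their second action. Let $6F_i(v)$ be the expected payoff of that action minus the expected payoff of the first one, and set $F_i=0$ for $N<i\le D$. Each edge at player $i$ contributes to $6F_i$ an affine function of one coordinate, with values in $[-1,1]$ on $[0,1]$. Hence $F$ satisfies the conditions of Lemma~\ref{lem:vi}.

The regret of player $i$ is $6\max_{v_i'\in[0,1]}F_i(v)(v_i'-v_i)$. So~\eqref{eq:vi} bounds the sum of the regrets by $12\gamma D\le\epsilon_0\delta_0N$, and at most $\delta_0N$ players have regret above $\epsilon_0$. The instance given by Lemma~\ref{lem:vi} has $\log|I|=O(k\log N)=O(\sqrt N\log N/\kappa_N)$, which gives~\eqref{eq:size}.
\end{proof}

\end{document}
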